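\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eu}{\mathsf e}
\newcommand{\tT}{\widetilde T}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\pyr}{\mathrm{pyr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
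\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title[Non-commutative DT theory and toric fourfolds]{Non-commutative Donaldson--Thomas theory\\ and toric fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a toric non-commutative crepant resolution of a Gorenstein toric fourfold. Its equivariant Donaldson--Thomas series, with mass parameter $m$, is a weighted sum over four-dimensional crystals. We prove that this series equals $\prod_F Z_F^{m/u_F}$ times a series with polynomial coefficients. Here $F$ runs over the facets of the toric diagram, $u_F$ is the normal vector of $F$, and $Z_F$ counts three-dimensional crystals, such as pyramid partitions. This determines every coefficient whose dimension vector has non-positive square under the Euler form. The exceptional locus may contain compact surfaces and divisors, and no commutative crepant resolution need exist. For the product of any toric threefold with a line, and for the hypersurfaces $xy=z_1^{n_1}z_2^{n_2}z_3^{n_3}$, the whole series is determined. Szendr\H oi's partition function of the conifold arises as a specialization.
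\end{abstract}

\maketitle

\section*{Introduction}

Szendr\H oi~\cite[\S2.7]{Sz} proved that the Donaldson--Thomas series of the non-commutative conifold is $Z_\pyr(q_0,-q_1)$, where $Z_\pyr$ is the generating function of pyramid partitions. By Young's theorem~\cite{Y1},
\begin{equation}\label{pyr}
Z_\pyr(q_0,q_1)=M(q_0q_1)^2\prod_{k\ge1}(1+q_0^kq_1^{k-1})^k(1+q_0^kq_1^{k+1})^k,
\end{equation}
where $M(q)=\prod_{k\ge1}(1-q^k)^{-k}$. Mozgovoy and Reineke~\cite{MR} extended the first statement to all toric Calabi--Yau threefolds, with pyramid partitions replaced by more general crystals. Product formulae for threefolds without compact divisors were found in~\cite{Y2,NN,Na}.

This paper treats the same problem in dimension four. There the torus-fixed modules are four-dimensional crystals~\cite{Fr,BSY}. Each contributes a rational function of the torus weights and of a mass parameter $m$, rather than a sign. The threefold series is recovered from the product with a line by specializing these parameters.

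Closed formulae have so far concerned a few such products. For $\C^4$ there is Nekrasov's formula~\cite{Ne,CK}, proved in $K$-theory by Kool and Rennemo~\cite{KR} and again by Cao~\cite{Ca}. Formulae for $\C^2/\Z_r\times\C^2$ and $\C^3/(\Z_2\times\Z_2)\times\C$ were proposed in~\cite{CKM,ST}, and Liu~\cite{Li} proved the first of them in cohomology. For the conifold times a line there is a wall-crossing conjecture of Cao and Toda~\cite{CT}; see also~\cite{KN2}. In all these cases a crepant resolution has fibres of dimension at most one.

Now let $A$ be any toric non-commutative crepant resolution of a Gorenstein toric fourfold $Y$. Each facet $F$ of the toric diagram corresponds to an invariant line in $Y$, of weight $u_F$. Transverse to this line is a toric Calabi--Yau threefold, with its own crystal generating function $Z_F$. Our main result, Theorem~\ref{main}, states that the equivariant series of $A$ factorizes as
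\begin{equation}\label{intro}
Z_A=Z_A^\pol\cdot\prod_F Z_F^{\,m/u_F},\qquad Z_A^\pol=1+m\sum_{d\ne0}c_d\,q^d .
\end{equation}
Here $c_d$ is a homogeneous \emph{polynomial} of degree $\frac12\chi(d,d)-1$, and $\chi$ is the Euler form. So the coefficient of $q^d$ in $Z_A$ vanishes when $\chi(d,d)<0$, and is given by the product over facets when $\chi(d,d)=0$. When $\chi(d,d)>0$ the formula gives all the poles, but it does not determine the polynomials $c_d$. For the conifold times a line, the diagram is a square pyramid and $\chi=0$. Its base contributes a power of~\eqref{pyr}, and its four sides contribute powers of the MacMahon function.

The proof raises the mass in small steps and shows that, to leading order, each step multiplies the series by the same factor. Three ideas in it come from elsewhere. Determining a series from its poles and its degree goes back to~\cite{MNOP}. Polynomial dependence on framing weights is used in~\cite{FMR,KR}. Building four-dimensional crystals by fusing three-dimensional ones appears in the work of Kimura and Noshita~\cite{KN1} on $qq$-characters.

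Section~1 defines the invariants and expresses them as sums over crystals, with explicit signs. Section~2 proves~\eqref{intro}. Section~3 works out the conifold, the hypersurfaces $xy=z_1^{n_1}z_2^{n_2}z_3^{n_3}$, abelian quotients of $\C^4$ and isolated singularities.

\section{Non-commutative Donaldson--Thomas theory in dimension four}

\subsection{Quivers with paired relations}

Let $\X$ be a lattice of rank four and $\sigma\in\X$ a primitive vector. Let $\tT$ be the torus with characters $t^\mu$, $\mu\in\X$, and let $T=\ker t^\sigma$. Weights also denote their images in $H=H_T^*(\mathrm{pt},\Q)=\Sym(\X_\Q/\Q\sigma)$.

Take a finite quiver $Q=(Q_0,Q_1)$ and a second finite set $Q_2$ of arrows between its vertices. Give every arrow $a\in Q_1\sqcup Q_2$ a weight $\mu_a\in\X$. For each $r\colon i\to j$ in $Q_2$, choose two linear combinations of non-trivial paths of $Q$: an element $E_r$ from $i$ to $j$ of weight $\mu_r$, and an element $J_r$ from $j$ to $i$ of weight $\sigma-\mu_r$. We require
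\begin{equation}\label{EJ}
\sum_{r\in Q_2}J_rE_r\in[\C Q,\C Q],
\end{equation}
and put $A=\C Q/(E_r,J_r)$. These data replace the superpotential of a threefold. The vertex idempotents are written $1_i$, and the vertex simple modules $S_i$.

For collections $V=(V_i)$ and $V'=(V_i')$ of equivariant vector spaces or bundles, set
\begin{gather*}
\mathfrak g(V,V')=\bigoplus_{i}\Hom(V_i,V_i'),\qquad
\mathfrak a(V,V')=\bigoplus_{(a\colon i\to j)\in Q_1}t^{\mu_a}\Hom(V_i,V_j'),\\
L(V,V')=\bigoplus_{(r\colon i\to j)\in Q_2}t^{\mu_r}\Hom(V_i,V_j').
\end{gather*}
In $K$-theory, put
\[
P=\mathfrak g-\mathfrak a+L,\qquad \chi(V,V')=P(V,V')+t^\sigma P(V',V)^\vee .
\]
Their ranks depend only on the dimension vectors, and are written $p(d,d')$ and $\chi(d,d')=p(d,d')+p(d',d)$. By bilinearity,
\begin{equation}\label{bilin}
\chi(V,V')=\sum_j\chi(V,S_j)\,V_j'.
\end{equation}

Call $d$ \emph{null} if $\chi(d,-)=0$. Our series are written in variables $q^d$, $d\in\N^{Q_0}$, with the product
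\[
q^dq^{d'}=(-1)^{p(d,d')}q^{d+d'}.
\]
If $d$ is null, then $q^d$ is central.

\subsection{Toric algebras}

Let $\Delta$ be a three-dimensional lattice polytope in the hyperplane $\sigma=1$ of the space dual to $\X$. Let $R\subset\C[\X]$ be spanned by the monomials whose weights are non-negative on $\Delta$, and let $Y=\Spec R$. Its unique $T$-fixed point is called the origin. For a facet $F$ of $\Delta$, let $X_F\in R$ be the monomial whose weight $u_F$ is primitive and vanishes on $F$. It is the coordinate on an invariant line $C_F\subset Y$. Let $c\in R$ be the monomial of weight $\sigma$.

We call $A$, with its presentation, a \emph{toric fourfold algebra} if the following hold.
\begin{enumerate}
\item[(T1)] Sending each arrow to the corresponding matrix unit, multiplied by the monomial of its weight, embeds $A$ in $\mathrm{Mat}_{Q_0}(\C[\X])$. Moreover $1_iA1_i=R$, and each $1_jA1_i$ is a non-zero finitely generated $R$-module.
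\item[(T2)] For every arrow $a\colon i\to j$ of $Q$ there is a path $b$ with $ba=c1_i$ in $A$.
\item[(T3)] A finite-dimensional $A$-module whose support in $Y$ misses the origin has null dimension vector.
\end{enumerate}
In (T3), the support is taken with respect to the central subring $R\subset A$.

\begin{example}\label{ex}
Let $A'$ be the Jacobi algebra of a consistent dimer model, with superpotential $W$; see~\cite{MR,Br}. Add a loop $U$ at every vertex. For each old arrow $a$ put $E_a=Ua-aU$ and $J_a=\partial_aW$. This presents $A'[U]$ as a toric fourfold algebra with $p=0$.

If $A$ is a toric fourfold algebra and $\Gamma\subset T$ is finite, then so is $A\rtimes\Gamma$: lift the arrows and relations to the vertex set $Q_0\times\widehat\Gamma$. Condition (T3) follows by taking $\Gamma$-invariants in Lemma~\ref{exact} below. This includes all quotients of $\C^4$ by finite abelian subgroups of $\mathrm{SL}_4$.
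\end{example}

\begin{proposition}\label{nccr}
Let $A$ be a toric non-commutative crepant resolution of $R$, that is, one given by the endomorphisms of a sum of pairwise non-isomorphic reflexive modules of rank one. Then $A$ can be presented as a toric fourfold algebra, and $\chi$ is its Euler form.
\end{proposition}

\begin{proof}
Represent the summands by monomial fractional ideals, and let $Q$ be the quiver of indecomposable monomials. Then $A=\C Q/I$ satisfies (T1). Let $\mathfrak m$ be the arrow ideal, $S=\bigoplus S_i$, and
\[
\rho=I/(\mathfrak mI+I\mathfrak m)=\Ext^2_A(S,S)^\vee .
\]
The algebra $A$ is $4$-Calabi--Yau~\cite[\S7.2]{Gi}. Since $\omega_R=cR$, the space $\Ext^4_A(S,S)^\vee$ has the single weight $\sigma$.

Van den Bergh~\cite{VdB} shows that a complete Calabi--Yau algebra has a minimal model which is a deformed dg preprojective algebra. In dimension four, the master equation of this model says the following. The completion of $I$ has minimal generators $r_a$ such that $\omega=\sum\beta_{ab}r_ar_b$ lies in the closed span of the commutators. Here $\beta\in\rho\otimes\rho$ is the non-degenerate symmetric Yoneda pairing on $\Ext^2$. As $\beta$ has weight $\sigma$, the component $\omega_\sigma$ lies in $I^2\cap[\C Q,\C Q]$ and still has image $\beta$ in $\rho\otimes\rho$.

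Grade $\C Q$ by a real linear function of the weight, plus a difference of real constants attached to the endpoints. We can make all arrows have positive degree. Since $\sigma\notin2\X$, for a generic such choice no element of $\rho$ has degree $\frac12\deg c$. Choose homogeneous minimal generators of $I$, and let the $E_r$ be those of degree less than $\frac12\deg c$. By duality, these are half of the generators.

Each term of $\omega_\sigma$ contains two generators, so it contains some $E_r$. Rotating the terms cyclically gives $\omega_\sigma\equiv\sum J_rE_r$ modulo commutators, with homogeneous $J_r\in I$. This is~\eqref{EJ}. Rotation preserves the symmetrized image in $\rho\otimes\rho$. As $\beta$ is non-degenerate, the $E_r$ and $J_r$ form a basis of $\rho$, and so generate $I$.

By minimality and duality, $\chi$ is the Euler form on the modules $S_i$. The minimal projective resolution of $S_j$ then shows that $\chi(S_j,V)$ has rank $\sum_k(-1)^k\dim\Ext^k_A(S_j,V)$ for every finite-dimensional $V$. This gives (T3). Finally, an arrow $a\colon i\to j$ is dual to a class in $\mathrm{Tor}_3^A(S,S)$ from $j$ to $i$ of weight $\sigma-\mu_a$. By the bar resolution, some path from $j$ to $i$ has this weight. This gives (T2).
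\end{proof}

From now on, $A$ is any toric fourfold algebra.

\begin{lemma}\label{exact}
For a family $V$ of $A$-modules whose supports miss the origin, $\chi(V,S_j)$ is represented by a natural exact complex of vector bundles.
\end{lemma}

\begin{proof}
Linearize the action of the gauge group and the relations at $V\oplus V'$, and dualize. This gives
\[
\mathfrak g(V,V')\to\mathfrak a(V,V')\to L(V,V')\oplus t^\sigma L(V',V)^\vee
\to t^\sigma\mathfrak a(V',V)^\vee\to t^\sigma\mathfrak g(V',V)^\vee ,
\]
which is a complex by~\eqref{EJ}. Outside the middle term, its cohomology at a point consists of $\Hom_A$ and $\Ext^1_A$ between the two modules, or their duals. These vanish for $V'=S_j$, since the supports are disjoint. The middle cohomology then vanishes by (T3).
\end{proof}

\subsection{The moduli space and its virtual class}

Fix a vertex $0\in Q_0$ and spaces $V_i$ of dimensions $d_i$. Consider the open subset of $\mathfrak a(V,V)\oplus V_0$ where the vector $v\in V_0$ generates $V$. Its quotient $N_d$ by $\prod\mathrm{GL}(V_i)$ is smooth, and projective over the affine quotient~\cite[\S1.2]{Sz}. By~\eqref{EJ}, the section $s=(E,J)$ of
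\[
\EE=L\oplus t^\sigma L^\vee,\qquad L=L(V,V),
\]
is isotropic. Its zero scheme $\M_d$ is the moduli space of framed cyclic $A$-modules.

The functions on the affine quotient are generated by traces of cycles. On $\M_d$ these are traces of elements of $R$ on the $V_i$. Hence the modules supported in a given compact subset of $Y$ form a compact subset of $\M_d$. Also, the image of $\M_d$ in the affine quotient has at most one $T$-fixed point.

Orient $\EE$ by $L$. The $T$-equivariant virtual class is
\[
[\M_d]=\sqrt{\eu}(\EE,s)\cap[N_d],
\]
where $\sqrt\eu$ is the localized square root Euler class of Oh and Thomas. Its dimension is $d_0-p(d,d)$. We use the following properties; see \cite[\S3]{OT}, \cite{KP} and \cite{KR}.
\begin{enumerate}
\item[(V1)] The operation $\sqrt\eu$ commutes with proper push-forward and Gysin pull-back. It is multiplicative for orthogonal sums of bundles with isotropic sections. If $s$ takes values in $L$, it is the localized Euler class of $L$.
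\item[(V2)] Let the base be smooth and $ds$ be injective at a zero $x$. Then $x$ contributes $0$ unless the isotropic subspace $\operatorname{im}ds$ is maximal. In that case $x$ contributes $+1$ or $-1$, according as $\operatorname{im}ds$ and $L$ belong to the same or to opposite families.
\end{enumerate}
Apply (V1) to the localization formula for $[N_d]$ with respect to a subtorus, with fixed locus $N_d^{\rm fix}$. This gives
\begin{equation}\label{loc}
[\M_d]=\iota_*\Bigl(\eu\bigl(L^{\rm mov}-TN_d^{\rm mov}\bigr)\,\sqrt\eu(\EE^{\rm fix},s)\cap[N_d^{\rm fix}]\Bigr).
\end{equation}

Let $m$ be a further equivariant parameter. With integrals defined by $T$-localization, the partition function is
\[
Z_A=\sum_d q^d\int_{[\M_d]}\eu(t^mV_0).
\]
Its coefficient of $q^d$ is polynomial in $m$, and homogeneous of total degree $p(d,d)=\frac12\chi(d,d)$.

\subsection{Torus-fixed points and crystals}

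Order the monomials of $A1_0$ by writing $x\le x'$ if $x'\in Ax$. A \emph{crystal} is a finite downward closed set $\pi$ of monomials. It spans a quotient $V_\pi$ of $A1_0$, in which a monomial of weight $\mu$ contributes the character $t^{-\mu}$.

For a virtual character $\gamma$ of $\tT$, let $n(\gamma)$ be the sum of the coefficients of $t^{k\sigma}$ over all $k\le0$. Put
\[
\{\gamma\}=(-1)^{n(\gamma)}\,\eu(\gamma|_T).
\]
This is defined when the trivial character has non-negative multiplicity in $\gamma|_T$, and is zero if that multiplicity is positive. For every virtual character $b$,
\begin{equation}\label{flip}
\{\gamma+b-t^\sigma b^\vee\}=(-1)^{\rk b}\{\gamma\}.
\end{equation}
Indeed, take $b=t^\mu$. If $\mu\notin\Z\sigma$, the Euler class changes sign. If $\mu=k\sigma$, the Euler class is unchanged, and exactly one of $k$ and $1-k$ is non-positive.

\begin{proposition}\label{fixed}
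The fixed scheme $\M_d^T$ is reduced, and its points are the crystals of dimension vector $d$. Moreover
\[
Z_A=\sum_\pi\bigl\{P(V_\pi,V_\pi)-V_{\pi,0}\bigr\}\,\eu(t^mV_{\pi,0})\,q^{\dim V_\pi}.
\]
\end{proposition}

\begin{proof}
Take a $T$-fixed family $V$ over an Artinian local $\C$-algebra $\Lambda$. By (T1), each non-zero $T$-weight space of $1_iA1_0$ is free of rank one over $\C[c]$. So each weight space of $V_i$ has the form $\Lambda[c]/(f)$, with $f$ monic.

By (T2) and the identity $\operatorname{tr}(ba)^k=\operatorname{tr}(ab)^k$, the trace of $c^k$, $k\ge1$, is the same on any two weight spaces joined by an arrow. Following a high power of a cycle of non-trivial $T$-weight leads to a weight space which is zero. Hence all these traces vanish, and Newton's identities show that $f$ is a power of $c$. The family is therefore constant and monomial.

At such a point, $ds$ embeds $TN_d^{\rm fix}$ in $\EE^{\rm fix}$ as an isotropic subspace. Under $\tT$ we have $\EE^{\rm fix}=\bigoplus_k\EE_k$, where $\EE_k$ has weight $k\sigma$ and is dual to $\EE_{1-k}$. A graded maximal isotropic subspace is the sum of a subspace of $\bigoplus_{k\le0}\EE_k$ and its annihilator in $\bigoplus_{k>0}\EE_k$. Its family is determined by the parity of the dimension of the first summand. By (V2) and~\eqref{loc}, the point contributes $\{L-TN_d\}$. Finally, $L-TN_d=P(V,V)-V_0$.
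\end{proof}

\subsection{The series of a facet}

For a facet $F$, put $A_F=A/(X_F-1)$. Its centre is the coordinate ring of the toric Calabi--Yau threefold with diagram $F$. It is acted on by $\tT_F=\ker t^{u_F}$. Pairing with a vertex of $F$ shows that $\sigma$ is primitive in $\X/\Z u_F$, so $T_F=T\cap\tT_F$ is a torus.

The monomials of $A[X_F^{-1}]1_0$, taken modulo powers of $X_F$, form a basis of $A_F1_0$. Group together those which divide each other, and call each group a \emph{stone}. The stones are partially ordered by divisibility. A finite downward closed set of stones is a crystal for $F$.

Call two vertices equivalent if a monomial invertible in $A[X_F^{-1}]$ joins them, and call the equivalence classes \emph{colours}. A stone contains one monomial at each vertex of a single colour $\nu$. It spans a simple subquotient $S_\nu$ of $A_F1_0$, which depends only on $\nu$ up to a character. Its dimension vector $d_\nu$ is the indicator function of $\nu$, and is null by (T3).

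By Lemma~\ref{exact} and~\eqref{bilin}, $\chi(V,V')=0$ as a $\tT_F$-character for all equivariant $A_F$-modules $V,V'$. So $P(V,V)$ has the form $b-t^\sigma b^\vee$. Thus $\{P(V,V)\}$, formed with $\tT_F$ in place of $\tT$, is a sign. Define the central elements
\[
q_{F,\nu}=\{P(S_\nu,S_\nu)\}\,q^{d_\nu},\qquad
Z_F=\sum_{\pi}\ \prod_{x\in\pi}q_{F,\,\mathrm{colour}(x)},
\]
where $\pi$ runs over the crystals for $F$. Thus $Z_F$ is the ordinary generating function of coloured three-dimensional crystals, in the variables $q_{F,\nu}$.

\begin{proposition}\label{facet}
Let $\eu_F$ be the Euler class of $V_0$ localized by the $T_F$-invariant section $(1-X_F)v$. With integrals defined by $T_F$-localization,
\[
\sum_dq^d\int_{[\M_d]}\eu_F=Z_F .
\]
\end{proposition}

\begin{proof}
By (V1), the class $\eu_F\cap[\M_d]$ is obtained by adding the summand $V_0$ to $L$ and the component $(1-X_F)v$ to $s$. The new zero scheme is the moduli space of cyclic $A_F$-modules. The proof of Proposition~\ref{fixed} applies to it, with $\tT_F$ in place of $\tT$. So the fixed points are the crystals for $F$, and the module $V$ contributes $\{P(V,V)\}$.

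Since $P(V',V)=-t^\sigma P(V,V')^\vee$, equation~\eqref{flip} gives
\[
\{P(V+V',V+V')\}=(-1)^{p(d,d')}\{P(V,V)\}\{P(V',V')\}.
\]
Hence $\{P(V,V)\}q^{\dim V}$ is the product of the $q_{F,\nu}$ over the composition factors of $V$.
\end{proof}

\section{The factorization}

\subsection{Two generators}

Define $\M_d^{(2)}\subset N_d^{(2)}$ and its virtual class as before, but with a pair $(v,v')\in V_0\oplus t^{-w}V_0$ which together generate $V$. Here $w$ is the parameter of an extra torus $\C^*$. We need three facts.

First, $\M_d^{(2)}$ is projective over the affine quotient, on which the extra torus acts trivially. Pushing forward to that quotient and then localizing with respect to $T$ shows that \emph{integrals of tautological classes over $[\M_d^{(2)}]$ are polynomial in $w$}.

Second, the section $v'$ cuts out $N_d\subset N_d^{(2)}$ transversally. By (V1),
\begin{equation}\label{cut}
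\eu(t^{-w}V_0,v')\cap[\M_d^{(2)}]=[\M_d].
\end{equation}

Third, the fixed loci of the extra torus are the products $\M_d\times\M_{d'}$, with tautological module $V\oplus t^wV'$. In~\eqref{loc}, such a locus contributes $[\M_d]\times[\M_{d'}]$ multiplied by
\begin{equation}\label{cross}
\frac{\eu\bigl(P(V,t^wV')+P(t^wV',V)\bigr)}{\eu(t^wV_0')\,\eu(t^{-w}V_0)}
=(-1)^{p(d',d)}\frac{\eu\bigl(t^w\chi(V,V')\bigr)}{\eu(t^wV_0')\,\eu(t^{-w}V_0)} .
\end{equation}

\subsection{The series at a special mass}

Fix a non-zero weight $u$ of $T$. Let $\cO$ be the localization of $H$ at the prime ideal $(u)$, and let $T'\subset T$ be the subtorus with Lie algebra $u=0$. Let $\cF$ be the set of facets with $u_F\in\Q u$ in $H$; it may be empty.

The fixed locus $C=Y^{T'}$ is the union of the origin and the lines $C_F$, $F\in\cF$. Indeed, an orbit fixed pointwise by $T'$ corresponds to a face of the cone of weights of $R$ lying in the plane spanned by $\sigma$ and a lift of $u$. Such a face cannot span this plane, because $\sigma$ is interior to the cone.

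Choose a non-zero weight $h\in\Q u$ such that $n_F=h/u_F$ is an integer for all $F\in\cF$. Put
\[
\Pi=\prod_{F\in\cF}Z_F^{\,n_F}.
\]

\begin{proposition}\label{key}
Let $\alpha$ be a polynomial over $\cO$ in the classes $\ch_k(V_i)$.
\begin{enumerate}
\item The integral $\int_{[\M_d]}\eu(t^hV_0)\,\alpha$ lies in $\cO$.
\item It lies in $u\cO$ if $\alpha$ is a multiple of some $\ch_k\chi(V,S_j)$ with $k\ge0$.
\item $Z_A|_{m=h}\equiv\Pi\pmod u$.
\end{enumerate}
\end{proposition}

If $\cF=\{F\}$ and $h=u_F$, the idea is to use the section $X_Fv$ of $t^hV_0$, and to deform it to $(X_F-1)v$ once $u=0$. When $\Delta$ has parallel facets, some $n_F$ may be negative. We use continuous sections in order to cover this case as well.

\begin{proof}
Put $\M'=\M_d^{T'}$. Weights which are non-trivial on $T'$ are units of $\cO$. By the localization theorem, $[\M_d]$ is therefore the push-forward of a $T$-equivariant class $\xi_d$ on $\M'$ with coefficients in $\cO$. We regard $\xi_d$ as a Borel--Moore class and pass to maximal compact tori. It can then be paired with compactly supported equivariant classes. Every module in $\M'$ is supported on $C$.

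\smallskip
\emph{Step 1: Euler classes with compact support.}
Let $D\subset C$ be bounded and open, and let $g\colon C\setminus D\to\C^*$ be continuous. A \emph{lift} of $g$ is a continuous map $V\mapsto f_V$ from $\M'$ to $R^{T'}$, locally with values in a finite-dimensional subspace, such that
\[
\operatorname{Re}\bigl(f_V(y)/g(y)\bigr)>0\quad\text{for all }y\in\operatorname{Supp}V\setminus D .
\]
This condition is open in $V$ and convex in $f_V$. So lifts exist, by interpolation on finite sets and a partition of unity. The same construction makes the argument of $f_V(y)/g(y)$ as small as we wish.

A lift gives a $T'$-invariant section $fv$ of $V_0$. If $f_Vv=0$, then the central element $f_V$ annihilates $V$, and so $\operatorname{Supp}V\subset D$. The zero set is thus compact, and $fv$ defines a compactly supported $T'$-equivariant Euler class.

By convexity, this class does not depend on the lift. It is unchanged when $D$ is enlarged. It is also unchanged by a homotopy of $g$, which can be lifted over $\M'\times[0,1]$. It therefore depends only on the winding numbers $k=(k_F)\in\Z^\cF$ of $g$ along large circles in the lines $C_F$. Call it $\eta_k$.

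One choice is $g=\prod_F(1-X_F)^{k_F}$, with $D$ a union of small discs about the points $X_F=1$. So $\eta_k$ comes from the open set of modules whose support misses the origin. By Lemma~\ref{exact},
\begin{equation}\label{kill}
\eta_k\cdot\ch_l\chi(V,S_j)=0\qquad\text{for all }j\text{ and all }l\ge0 .
\end{equation}

\smallskip
\emph{Step 2: proof of \textup{(1)} and \textup{(2)}.}
Let $D$ be the subset of $C$ where $|X_F|<1$ for all $F\in\cF$, and let $g=X_F^{n_F}$ on $C_F\setminus D$. Then $g$ has weight $h$ under the compact form of $T$. Averaging a lift gives a lift of weight $h$, and so an invariant section of $t^hV_0$ with compact zero set. Thus $\eu(t^hV_0)|_{\M'}$ comes from a compactly supported $T$-equivariant class, which proves (1). Reducing modulo $u$ means restricting to $T'$, and this class then becomes $\eta_n$, where $n=(n_F)$. Now (2) follows from~\eqref{kill}.

\smallskip
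\emph{Step 3: multiplicativity.}
Put $I_k=\sum_dq^d\int_{\xi_d}\eta_k$. We claim that $I_{k+k'}=I_{k'}I_k$.

Choose $g,g'$ with winding numbers $k,k'$ and a common set $D$. On $(\M^{(2)}_d)^{T'}$ choose lifts $f,f'$ which are invariant under the extra circle, and such that $ff'$ is a lift of $gg'$. Consider the section $(fv,f'v')$ of $V_0\oplus t^{-w}V_0$. At a zero, $ff'$ annihilates $V$, so the zero set is compact. We pair its Euler class with the $T'$-localized virtual class in two ways.

First localize with respect to the extra circle. On $\M_d\times\M_{d'}$, the moving part of the bundle cancels the denominator of~\eqref{cross}. By convexity of the set of lifts, the fixed part gives $\eta_k\times\eta_{k'}$. By~\eqref{bilin} and~\eqref{kill}, the numerator of~\eqref{cross} can be replaced by $1$. Summing over dimension vectors gives $I_{k'}I_k$, independently of $w$.

Next set $w=0$. Let $R_\theta$ be the rotation matrix through $\theta\in[0,\pi/2]$, and apply
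\[
\begin{pmatrix}f&0\\0&1\end{pmatrix}R_\theta\begin{pmatrix}1&0\\0&f'\end{pmatrix}R_\theta^{-1}
\]
to $(v,v')$. The determinant is always $ff'$. By Cramer's rule it annihilates $V$ at every zero, so the zeros stay in a fixed compact set. At $\theta=\pi/2$ the section is $(ff'v,v')$. By~\eqref{cut}, the result is $I_{k+k'}$. This proves the claim.

\smallskip
\emph{Step 4: proof of \textup{(3)}.}
The lift $f=1$ shows that $I_0=1$. If $k$ is the basis vector indexed by $F$, then $T'=T_F$ and we can take $f=1-X_F$. So $I_k=Z_F$ by Proposition~\ref{facet}. By Step 3, $I_n=\Pi$. By Step 2, $I_n$ is the reduction of $Z_A|_{m=h}$ modulo $u$.
\end{proof}

\subsection{Raising the mass}

Let $\cR$ be the polynomial ring over $\cO$ on symbols $\ell_{j,k}$ and $y_k$, for $j\in Q_0$ and $k\ge0$. An element $\tau\in\cR$ defines a tautological class $\tau(V)$ by the substitution
\[
\ell_{j,k}\mapsto\ch_k\chi(V,S_j),\qquad y_k\mapsto u\ch_k(V_0).
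\]
Let $\cE$ be the $\cO$-module of families $\tau=(\tau_d)$ of elements of $\cR[[q]]$ such that $\tau_d=\tau_{d'}$ whenever $d-d'$ is null. Put
\[
\langle\tau\rangle_m=\sum_d\Bigl(\int_{[\M_d]}\eu(t^mV_0)\,\tau_d(V)\Bigr)q^d .
\]
Then $Z_A=\langle1\rangle_m$. For $d\ne0$ the section $v$ of $V_0$ vanishes nowhere, so
\begin{equation}\label{zero}
\langle\tau\rangle_0=\tau_0(0)\in\cO[[q]].
\end{equation}

\begin{proposition}\label{shift}
There are $\cO$-linear operators $\Theta_m$ on $\cE$ such that
\[
\langle\tau\rangle_{m+h}=\Pi\cdot\bigl\langle(1+h\Theta_m)\tau\bigr\rangle_m .
\]
They strictly raise the order in $q$, and each $q$-coefficient of $(\Theta_m\tau)_d$ lies in $\cR[m]$.
\end{proposition}

\begin{proof}
Consider the series
\[
G(w)=\sum_d\Bigl(\int_{[\M_d^{(2)}]}\eu(t^mV_0)\,\eu(t^{h-w}V_0)\,\tau_d(V)\Bigr)q^d .
\]
Its coefficients are polynomial in $w$, and $G(-m)=\langle\tau\rangle_{m+h}$ by~\eqref{cut}. We compute $G$ using~\eqref{cross}. Since the total is polynomial, we may expand each term at $w=\infty$ and keep only its polynomial part $[\,\cdot\,]_+$. Writing $\phi_m(V)=\eu(t^mV_0)/\eu(V_0)$, we obtain $\langle\tau\rangle_{m+h}=\langle\Psi_m\tau\rangle_m$, where
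\begin{gather*}
(\Psi_m\tau)_d=\sum_{d'}\Bigl(\int_{[\M_{d'}]}\eu(t^hV_0')\,[K_{d,d'}]_+\big|_{w=-m}\Bigr)q^{d'},\\
K_{d,d'}=\tau_{d+d'}(V\oplus t^wV')\ \eu\bigl(t^w\chi(V,V')\bigr)\ \phi_m(t^wV')\ \phi_h(t^{-w}V).
\end{gather*}
The integral is over $V'$.

We read each $q$-coefficient of $K_{d,d'}$ as a Laurent series in $w^{-1}$. Its coefficients are polynomials over $\cO$ in $m$, in the classes $\ch_k(V_i')$, and in the symbols $\ell_{j,k},y_k$, which stand for the classes of $V$. This is possible for each of the four factors.
\begin{itemize}
\item The first is obtained from $\tau_{d+d'}$ by the substitution
\[
\ell_{j,k}\mapsto\ell_{j,k}+\ch_k\bigl(t^{-w}\chi(V',S_j)\bigr),\qquad y_k\mapsto y_k+u\ch_k(t^wV_0').
\]
\item The second is $\sum_{k\ge0}c_k(\chi(V,V'))\,w^{\chi(d,d')-k}$. By~\eqref{bilin}, these Chern classes involve $V$ only through the $\ell_{j,l}$.
\item The third is $1+O(w^{-1})$ and does not involve $V$.
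\item The logarithm of the fourth is $\sum_x\log\bigl(1+h/(x-w)\bigr)$, summed over the Chern roots of $V_0$. It is $O(w^{-1})$, and its coefficients are $\cO$-linear in the $y_k$.
\end{itemize}
By Proposition~\ref{key}(1), integration over $V'$ now gives elements of $\cR[m]$. The result depends on $d$ only through $\tau_{d+d'}$ and $\chi(d,d')$, so $\Psi_m$ acts on $\cE$. The term $d'=0$ is exactly $\tau_d$.

Now work modulo $u\cR[m]$. By Proposition~\ref{key}(2) with $k=0$, only null $d'$ contribute. For these, $\tau_{d+d'}=\tau_d$ and $\chi(d,d')=0$. By parts (1) and (2), the substitution in the first factor can be replaced by the identity. So $K_{d,d'}$ can be replaced by $\tau_d\cdot(1+O(w^{-1}))$, whose polynomial part is $\tau_d$. Part (3) gives
\[
\Psi_m\tau\equiv\Pi\,\tau\pmod u .
\]
Since $\Pi$ is central and $h/u\in\Q^*$, the operators $\Theta_m=h^{-1}(\Pi^{-1}\Psi_m-1)$ have the stated properties.
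\end{proof}

\subsection{The partition function}

\begin{theorem}\label{main}
Let $A$ be a toric fourfold algebra, for instance any toric non-commutative crepant resolution of a Gorenstein toric fourfold. Then
\[
Z_A=\Bigl(1+m\sum_{d\ne0}c_d\,q^d\Bigr)\prod_FZ_F^{\,m/u_F},
\]
where $F$ runs over the facets of $\Delta$, and $c_d\in H[m]$ is a homogeneous polynomial of degree $\frac12\chi(d,d)-1$.

In particular, let $Z_A^{\le0}$ be the sum of the terms of $Z_A$ with $\chi(d,d)\le0$. Then
\[
Z_A^{\le0}=\prod_FZ_F^{\,m/u_F}.
\]
So the coefficient of $q^d$ vanishes if $\chi(d,d)\le0$ and $d$ is not null.
\end{theorem}

\begin{proof}
Put $Z_A^\pol=Z_A\prod_FZ_F^{-m/u_F}$. Its coefficients are polynomials in $m$, and their denominators are products of weights of $T$. Fix a non-zero weight $u$. We show that there is no pole along $u=0$.

Let $r$ be a positive integer. Applying Proposition~\ref{shift} $r$ times gives
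\begin{align*}
\Pi^{-r}Z_A\big|_{m=rh}
&=\bigl\langle(1+h\Theta_0)(1+h\Theta_h)\cdots(1+h\Theta_{(r-1)h})1\bigr\rangle_0\\
&=\sum_{k\ge0}h^k\sum_{0\le j_1<\dots<j_k<r}\bigl\langle\Theta_{j_1h}\cdots\Theta_{j_kh}1\bigr\rangle_0 .
\end{align*}
Consider the coefficient of a fixed $q^d$. Only $k\le\sum_i d_i$ contribute. By~\eqref{zero}, the coefficient of $q^d$ in $\langle\Theta_{m_1}\cdots\Theta_{m_k}1\rangle_0$ lies in $\cO[m_1,\dots,m_k]$. A monomial $m_1^{a_1}\cdots m_k^{a_k}$ of degree $a$ contributes
\[
h^{k+a}\sum_{0\le j_1<\dots<j_k<r}j_1^{a_1}\cdots j_k^{a_k}.
\]
The sum is a polynomial in $r$ of degree at most $k+a$, so this expression is a polynomial in $h$ and $rh$.

Hence the coefficient of $q^d$ in $\Pi^{-m/h}Z_A$ agrees with a fixed element of $\cO[m]$ at all the values $m=rh$. Both are polynomials in $m$, so they are equal. Now $\Pi^{m/h}=\prod_{F\in\cF}Z_F^{m/u_F}$, and the factors $Z_F^{-m/u_F}$ with $F\notin\cF$ have coefficients in $\cO[m]$. So $Z_A^\pol$ has no pole along $u=0$.

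As $u$ was arbitrary, the coefficients of $Z_A^\pol$ lie in $H[m]$. By~\eqref{zero}, $Z_A^\pol=1$ at $m=0$. Finally, the factors $Z_F^{m/u_F}$ have degree zero and involve only null vectors, and adding a null vector does not change $\chi(d,d)$. So $mc_d$ has degree $\frac12\chi(d,d)$. In particular $c_d=0$ when $\chi(d,d)\le0$, which gives the formula for $Z_A^{\le0}$.
\end{proof}

\section{Examples and generalizations}

\subsection{The conifold and other products with a line}

Let $A=A'[U]$ be as in Example~\ref{ex}, and let $u$ be the weight of $U$. Here $p=0$, so the variables commute and Theorem~\ref{main} gives the whole of $Z_A$. This holds whether or not the threefold has compact divisors. The polytope $\Delta$ is a pyramid, and its base has $X_F=U$. Since $P$ is divisible by $1-t^u$, the signs for the base are all positive. Its series is the crystal generating function of $A'$.

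\begin{corollary}\label{conifold}
Let $A'$ be the conifold algebra, with arrows $a_1,a_2,b_1,b_2$ of weights $\alpha_1,\alpha_2,\beta_1,\beta_2$, so that $u=-(\alpha_1+\alpha_2+\beta_1+\beta_2)$ in $H$. Then
\[
Z_A=Z_\pyr(q_0,q_1)^{m/u}\;M(q_0q_1)^{\,m\sum_{i,j}1/(\alpha_i+\beta_j)} .
\]
\end{corollary}

\begin{proof}
The four side facets have $X_F=a_ib_j+b_ja_i$. For each, $A_F$ is Morita equivalent to a polynomial ring in three variables, so its crystals are plane partitions of one colour. For $i=j=1$,
\[
P(S_\nu,S_\nu)=(t^u-1)(t^{\alpha_2-\alpha_1}+t^{\beta_2-\beta_1}).
\]
This has the form $b-t^\sigma b^\vee$ with $\rk b=-2$, so the sign is positive. The other three sides are the same by symmetry.
\end{proof}

By~\eqref{pyr} this is an infinite product. Up to the signs of the variables, its curve factors are those predicted in~\cite{CT}.

To recover the threefold, set $m=u$. Then $\eu(t^uV_0)$ vanishes on every crystal containing $U$, and only pyramid partitions $\pi$ remain. For these, $P-V_0+t^uV_0$ is $t^u-1$ times the tangent space of the smooth ambient variety of~\cite{Sz}. The non-degenerate part of the Hessian of the superpotential has even rank, since its weights occur in distinct pairs. It therefore contributes $1$, by~\eqref{flip}. So $\pi$ has weight $\prod_\mu(\mu+u)/\mu$, taken over the weights of its Zariski tangent space.

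The obstruction weights of the threefold are the $-(\mu+u)$. By \cite[Corollary 2.5.3]{Sz}, the weight of $\pi$ is thus $(-1)^{d_1}$ times its virtual localization contribution for the full three-dimensional torus. Hence Corollary~\ref{conifold} at $m=u$ computes the fully equivariant series of the conifold. Setting $u=0$, which is allowed by \cite[Proposition 2.5.1]{Sz}, gives back Szendr\H oi's partition function with $q_1$ replaced by $-q_1$.

\subsection{A family of hypersurfaces}

Let $n_1,n_2,n_3\ge1$, and consider the fourfold
\[
X_+X_-=Z_1^{n_1}Z_2^{n_2}Z_3^{n_3},
\]
which is not a product with a line. Write $x_\pm$ and $z_\kappa$ for the weights of the coordinates, so that $\sigma=z_1+z_2+z_3$.

Take a cycle with $n=n_1+n_2+n_3$ vertices, in which edge $k$ joins the vertices $k-1$ and $k$. Give each edge a label $\kappa(k)\in\{1,2,3\}$, using each label $\kappa$ exactly $n_\kappa$ times, in any order. Put loops $Z_1,Z_2,Z_3$ at each vertex. On each edge put arrows $a\colon k-1\to k$ and $b\colon k\to k-1$. For an edge labelled $\kappa$, let $(Z,Z',Z'')$ be the cyclic permutation of $(Z_1,Z_2,Z_3)$ starting at $Z_\kappa$, and impose the four pairs $(E,J)$
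\begin{gather*}
([Z',a],\,[Z'',b]),\qquad([Z',b],\,-[Z'',a]),\\
(Z-ab,\,[Z',Z''])\ \text{ at }k,\qquad(ba-Z,\,[Z',Z''])\ \text{ at }k-1 .
\end{gather*}
Modulo commutators, the first two pairs contribute $(ab-ba)[Z',Z'']$ to~\eqref{EJ}. So the edge contributes $(1_k-1_{k-1})Z_1[Z_2,Z_3]$, and these terms cancel around the cycle.

In $A$ the $Z_\kappa$ are central. So $A$ is spanned by products of a monomial in the $Z_\kappa$ with a path using only $a$'s or only $b$'s. For given endpoints these have distinct weights, which gives (T1). Condition (T2) is clear. Also $p=0$, which gives (T3).

For integers $k<l$, let $d^{kl}$ be the sum of the unit vectors at $k,\dots,l-1$, with indices taken modulo $n$. Let $\delta=(1,\dots,1)$ and $\tilde q_i=-q_i$.

\begin{corollary}
For this algebra,
\[
Z_A=M(\tilde q^{\,\delta})^{\,m\theta}\prod_{\substack{0\le k<n,\ l>k\\ l\not\equiv k\ (\mathrm{mod}\ n)}}
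\bigl(1-\tilde q^{\,d^{kl}}\bigr)^{m\,d^{kl}_0\,z_{\kappa(k)}z_{\kappa(l)}/(z_1z_2z_3)},
\]
where $\displaystyle\theta=\frac1{x_+}+\frac1{x_-}+\sum_{\kappa=1}^3\frac{n-n_\kappa}{z_\kappa}$.
\end{corollary}

\begin{proof}
There are five facets, with $X_F=X_\pm$ and $X_F=Z_\kappa$. For $X_\pm$ the crystals are plane partitions of one colour. The character $P(S_\nu,S_\nu)$ is the sum over the edges of $t^{z+z'}-t^{z''}$, where $z,z',z''$ are the weights of $Z,Z',Z''$. So the sign is $(-1)^n$, and $Z_F=M(\tilde q^{\,\delta})$.

Inverting $Z_\kappa$ contracts the edges labelled $\kappa$. What remains is the algebra of the threefold $xy=Z'^{\,n'}Z''^{\,n''}$, where $n',n''$ are the other two exponents. Its crystal series is~\cite{Na}
\[
M(q^\delta)^{n-n_\kappa}\prod_\alpha(1-\epsilon_\alpha q^\alpha)^{-\epsilon_\alpha\alpha_0}.
\]
Here $\alpha$ runs over the positive real roots of the contracted cycle. The sign $\epsilon_\alpha$ is $+1$ if the two edges bounding the interval $\alpha$ have the same label, and $-1$ otherwise.

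If a colour $\nu$ consists of $j$ vertices and is bounded by the edges $k$ and $l$, then
\[
P(S_\nu,S_\nu)=(j-2)t^{z'}-jt^{z''}+t^{z_{\kappa(k)}}+t^{z_{\kappa(l)}}.
\]
By~\eqref{flip}, $q_{F,\nu}=\epsilon_\nu\tilde q^{\,d_\nu}$. So in Theorem~\ref{main} the factor $1-\tilde q^{\,d^{kl}}$ has exponent $-\epsilon\,m\,d_0^{kl}\sum1/z_\kappa$. Here $\epsilon$ is the sign of the interval, and the sum is over the labels $\kappa$ other than $\kappa(k)$ and $\kappa(l)$. Since $z_1+z_2+z_3=0$ in $H$, this is the stated exponent.
\end{proof}

\subsection{Quotients and isolated singularities}

Let $\Gamma\subset\mathrm{SL}_4$ be a finite diagonal group, with no restriction on the ages of its elements. Let $\lambda_1,\dots,\lambda_4$ be the weights of the coordinates. Let $\Gamma_i$ be the subgroup fixing $x_i$, and $k_i$ its index. The four facets have $X_F=x_i^{k_i}$, and $A_F$ is Morita equivalent to the algebra of $[\C^3/\Gamma_i]$. Theorem~\ref{main} takes the following form.

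\begin{corollary}
For $A=\C[x_1,\dots,x_4]\rtimes\Gamma$,
\[
Z_A^{\le0}=\prod_{i=1}^4Z_{\Gamma_i}^{\,m/(k_i\lambda_i)} .
\]
Here $Z_{\Gamma_i}$ counts plane partitions coloured by the characters $\nu$ of $\Gamma_i$, in the variables $q_{F,\nu}=\pm q^{\operatorname{Ind}\nu}$. If $\Gamma\subset\mathrm{SL}_3$, this is the whole series.
\end{corollary}

For $\Z_r\subset\mathrm{SL}_2$ and $\Z_2\times\Z_2\subset\mathrm{SO}_3$, the four factors are the infinite products of~\cite{Y2}. These are the two cases studied in~\cite{CKM,ST,Li}.

\begin{corollary}
Let $A$ be a toric non-commutative crepant resolution of an isolated singularity, and let $\delta=(1,\dots,1)$. Then there is a sign $\epsilon$ such that
\[
Z_A^{\le0}=M(\epsilon q^\delta)^{\,m\sum_F1/u_F}.
\]
\end{corollary}

\begin{proof}
The modules $1_iA1_0$ are line bundles away from the origin. So each facet has one colour, its crystals are plane partitions, and $S_\nu$ is a fibre of $A1_0$. It remains to compare the signs.

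Let $\gamma$ be a vertex of $F$. Since $\langle\sigma,\gamma\rangle=1$, the sign for $F$ is the parity of the total multiplicity in $P(S_\nu,S_\nu)$ of the weights $\mu$ with $\langle\mu,\gamma\rangle\le0$. This depends only on the character of $S_\nu$ under the one-parameter subgroup $\gamma$. Away from the origin, that character is constant along the divisor fixed by $\gamma$. So facets with a common vertex have the same sign, and hence all facets do.
\end{proof}

\begin{example}
Take $\Gamma=\{\pm1\}$, for which $\frac12\chi(d,d)=4(d_0-d_1)^2$. This singularity has no commutative crepant resolution. Let $e_k$ be the elementary symmetric functions of the $\lambda_i$, so that $e_1=0$. The four crystals $\{1,x_i\}$ give
\[
m\sum_i\frac{e_3}{2\lambda_i\prod_{j\ne i}(\lambda_j-\lambda_i)}=m\sum_i\frac1{2\lambda_i},
\]
as the corollary requires. The crystal $\{1\}$ gives the non-zero polynomial $me_3$. So the factor $Z_A^\pol$ cannot be omitted from Theorem~\ref{main}.
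\end{example}

\subsection{Higher rank and open questions}

Take generators at vertices $i_1,\dots,i_r$ with weights $w_1,\dots,w_r$, and insert $\prod_a\eu(t^{m_a-w_a}V_{i_a})$. Let $Z_{F,i}$ be the series of the facet $F$ based at the vertex $i$. Then the partition function equals
\[
\prod_{a}\prod_FZ_{F,i_a}^{\,m_a/u_F}
\]
times a series with polynomial coefficients, which is $1$ when all $m_a=0$.

The proof is the same. Adding a generator at $i_a$ and setting $w=w_a-m_a$ raises $m_a$ by $h$. In Proposition~\ref{shift} one takes symbols $y_k$ at every vertex, and replaces $\phi_m(t^wV')$ by a product of $r$ such factors, which is still $1+O(w^{-1})$. The proof of Theorem~\ref{main} then applies on the grid $m_a\in\N h$.

Two questions are left open. We have no closed formula for the polynomials $c_d$ when $\chi(d,d)>0$. Also, the last step of the proof uses homogeneity, so it does not determine the $K$-theoretic refinement of $Z_A^{\le0}$.

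\end{document}
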